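# Sharp pinned distance theorems for product sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham proved that if $B\subset\mathbb R^n$ lies in a hyperplane and $\dim A+\dim B>n$, then the distances from some point of $B$ to $A$ form a set of positive measure. We prove the same statement for pins in a large class of fractal cylinders, of which the hyperplane is the simplest. We also reach the sharp threshold $n/2$ in the pinned Falconer problem for Cartesian products in every dimension $n\ge4$, with no Fourier decay assumption. For $n\ge 8$ the pinned distance set contains an interval.

## 1. Introduction

The sets $A,B,C$ and their factors are nonempty and compact, $\dim$ is Hausdorff dimension, and $\Delta_y(A)=\{|x-y|:x\in A\}$.

### Previous results

Pham [P] proved that if $B\subset\mathbb R^n$ lies in a hyperplane and
$$\dim A+\dim B>n,\tag{1}$$
then $|\Delta_y(A)|>0$ for some $y\in B$. For $A=A_1\times\dots\times A_n$ he deduced the pinned threshold $\frac12(n+\min_i\dim A_i)$. His results at the threshold $n/2$ require a Salem factor.

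OpenAI [O] has since proved Falconer's conjecture: the unpinned distance set of $A$ has positive measure if $\dim A>n/2$. See also [BIY, ILLLR]. That theorem does not provide a pin or an interval, and it does not cover pairs with $\dim B<n/2$. To my knowledge, these questions stand as follows.

* For general sets the pinned threshold is $5/4$ in the plane [GIOW] and $\frac n2+\frac14-\frac1{8n+4}$ for $n\ge3$ [DORZ].
* Products are studied in [IL, LLS, P], and intervals in their distance sets in [KPS]. For general powers $E^n$, these results need $\dim E>\frac12+c_n$ with $c_n>0$.
* For arbitrary pairs, $\dim A+\dim B>n+1$ gives a pin [PS]. Condition (1) suffices if $\dim B\le\frac{n-1}2$ [M, L]. Other classes of pins are treated in [GLW] (regular planar sets, following B. Liu) and [CSWZ] (spread-out measures).

### New results

Write $\mathbb R^n=\mathbb R^k\times\mathbb R^m$ with $k\ge0$, $m\ge1$ and $n\geq 2$. Let $C\subset\mathbb R^m$ and $\gamma$ be as in one of the following cases.

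* **(G)** $C$ is arbitrary, and $\gamma=\min\{\dim C,\frac{m-1}2\}$.
* **(P)** $m\ge8$, $C=C_1\times\dots\times C_m$ with $C_i\subset\mathbb R$, and $\gamma=\min\{\sum_i\dim C_i,\frac m2\}$.

**Theorem 1.** *Let $A\subset\mathbb R^n$ be any compact set. In each of the following situations there is $y\in B$ with $|\Delta_y(A)|>0$.*

*(a) $B=B_0\times C$ with $B_0\subset\mathbb R^k$, and $\dim A+\dim B_0+\gamma>n$.*

*(b) $C$ is Ahlfors regular (in case (P), each $C_i$ is), $\dim C=\gamma$, and $B$ is any compact subset of $\mathbb R^k\times C$ satisfying (1).*

Pham's theorem is the case $m=1$, $C=\{0\}$. Case (G) needs only classical tools, and (P) is the main new case. For example, if $n\ge8$ and $\dim E\le\frac12$, then $E^n$ contains a good pin for every $A$ with $\dim A+n\dim E>n$.

**Theorem 2.** *Let $A=A_0\times A_1\times\dots\times A_m\subset\mathbb R^n$, where $A_0\subset\mathbb R^{n-m}$ and $A_1,\dots,A_m\subset\mathbb R$. Suppose that*
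$$\dim A_0+\dim A_1+\dots+\dim A_m>n/2.$$
*Let $\Phi(x,y)=x\cdot y+g(x)+h(y)$ with $g,h$ real and continuous.*

*(a) If $m\ge4$, then $|\Phi(A,y)|>0$ for some $y\in A$.*

*(b) If $m\ge8$, then $\Phi(A,y)$ contains an interval for some $y\in A$.*

*Taking $\Phi=-\frac12|x-y|^2$, the same conclusions hold for $\Delta_y(A)$.*

Thus any four linear factors can replace Pham's Salem factor. For example, $\dim E>\frac12$ gives a good pin in $E^4$, where [P] needs $4/7$ and [DORZ] needs $5/9$. It also gives $|y_1E+\dots+y_4E|>0$ for some $y_i\in E$.

**Sharpness.** Let $s<\frac12$ and let the integers $q_j$ grow rapidly. Falconer's set [F]
$$E=\{x\in[0,1]:\operatorname{dist}(x,q_j^{-1}\mathbb Z)\le q_j^{-1/s}\text{ for all }j\}$$
has dimension $s$. The squared distances of $E^n$ are covered by $O(q_j^2)$ intervals of length $O(q_j^{-1/s})$, so they form a null set. Hence neither $n/2$ in Theorem 2 nor $n$ in Theorem 1(a), case (P), can be lowered.

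**Scope.** Theorem 2 does not cover $n=2,3$, and I do not prove that (1) suffices for arbitrary $B$. Products are measured by the sum of the dimensions of their factors. This sum equals the dimension of the product when all factors but one have equal Hausdorff and packing dimensions, but it can be smaller in general.

Both theorems rest on a fractal uncertainty principle averaged over the frequency. A measure $\nu$ is *$s$-Frostman* if it has compact support and $\nu(B(x,r))\lesssim r^s$. Let $N_\nu(\lambda)$ be the norm of the operator with kernel $e^{i\lambda x\cdot y}$ on $L^2(\nu)$.

**Theorem 3.** *Let $0\le s<1$ and let $\nu$ be $s$-Frostman on $\mathbb R$. For $R\ge1$ and $\varepsilon>0$,*
$$\int_R^{2R}N_\nu(\lambda)^8\,d\lambda\lesssim R^{1-2s+\varepsilon}.$$
*The constant depends only on $s$, $\varepsilon$, and upper bounds for the Frostman constant and the diameter of the support.*

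The only deep input is the Furstenberg set theorem of Ren and Wang [RW]. The proof of Theorem 3 passes to products of differences, as in Bourgain [B], and establishes a continuous analogue of the Roche-Newton–Rudnev bound [RR] for them.

**Notation.** We write $\|\mu\|$ for total mass and $\hat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. The notation $X\lessapprox Y$ means $X\le C_\varepsilon\delta^{-\varepsilon}Y$, or $X\le C_\varepsilon R^\varepsilon Y$, for every $\varepsilon>0$.

## 2. Three estimates for tubes

Fix $0<s<1$ and put $\tau=\min\{2s,2-2s\}$. Let $\Sigma=[0,1)\times\mathbb R$ and $\pi_\theta p=p_2-\theta p_1$. A finite measure $\mu$ on a bounded subset of $\Sigma$ is *admissible* if
$$\mu\{p:p_1\in I,\ \pi_\theta p\in I'\}\le(|I||I'|)^s$$
for all $\theta\in\mathbb R$ and all intervals $I,I'$. By Fubini, $\nu\times\nu$ is admissible if $\nu$ lives on $[0,1)$ and $\nu(I)\le|I|^s$ for all $I$.

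Admissibility is preserved by restriction and by the shears $p\mapsto(p_1,\pi_\theta p-b)$. It is also preserved by *zooming*: restrict to a vertical strip of width $a$, map the strip onto $\Sigma$ by a dilation and a translation, and multiply the measure by $a^{-2s}$.

All scales are powers of two. Let $S_\delta=\delta\mathbb Z\cap[0,1)$. A *$\delta$-tube* is a set
$$T=\{p\in\Sigma:|\pi_{\theta_T}p-b_T|\le2\delta\},\qquad\theta_T\in S_\delta,\quad b_T\in\delta\mathbb Z.$$
A point lies in at most five tubes of each slope. If $\theta\in S_\delta$, a subset of $\Sigma$ on which $\pi_\theta$ varies by at most $3\delta$ lies in one tube of slope $\theta$.

Given sets $E_p\subset S_\delta$ depending measurably on $p$, put
$$\mu_E(T)=\mu\{p\in T:\theta_T\in E_p\}.$$

A nonempty family of dyadic $\delta$-squares, or of points of $S_\delta$, is a *$(\delta,\sigma,K)$-set* if every ball of radius $r\ge\delta$ meets at most a proportion $Kr^\sigma$ of its members. We use the following case of [RW, Theorem 4.1]. The dyadic tubes used there differ from ours only by bounded coverings.

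**Theorem (Ren–Wang).** *Given $0<\sigma\le\tau$ and $\varepsilon>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,2s,\delta^{-\eta})$-set of squares in $[0,1)^2$, and let $\mathcal T$ be a family of $\delta$-tubes. Suppose that each square meets $M$ tubes of $\mathcal T$ whose slopes are distinct and form a $(\delta,\sigma,\delta^{-\eta})$-set. Then $\#\mathcal T\ge\delta^{-s-\sigma/2+\varepsilon}M$.*

**Lemma 4.** *Given $0<\sigma\le\tau$ and $\varepsilon>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $\mu$ be a measure on $[0,1)^2$ giving mass at most $r^{2s}$ to each dyadic square of side $r\in[\delta,1]$. Let each $H_p\subset S_\delta$ be a $(\delta,\sigma,\delta^{-\eta})$-set of cardinality $M$. Call $T$ heavy if $\mu_H(T)>\delta^{s+\sigma/2-\varepsilon}$. Then*
$$\sum_{T\text{ heavy}}\mu_H(T)\le\delta^\eta M\|\mu\|.$$

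*Proof.* Suppose not, and let $t$ be the number of heavy tubes. Put $M_1=\lceil\delta^\eta M/10\rceil$. Let $P$ be the set of points $p$ that lie in heavy tubes with at least $M_1$ different slopes from $H_p$. Any $M_1$ such slopes form a $(\delta,\sigma,10\delta^{-2\eta})$-set. By our assumption, $w=\mu(P)$ satisfies $\delta^\eta\|\mu\|/10\le w\le1$.

Let $\mu^*$ be the sum of $q=\lceil1/w\rceil$ translates of $\mu|_P$ by independent uniform vectors in $S_\delta^2$. Then $1\le\|\mu^*\|\le2$, and for $r\in[\delta,1]$,
$$\mathbb E\int\mu^*(B(p,r))\,d\mu^*(p)\lesssim qwr^{2s}+q^2w^2r^2\lesssim r^{2s}.$$
So, for some choice of translates, half the mass lies at points where $\mu^*(B(p,r))\lesssim r^{2s}\log(1/\delta)$ for all dyadic $r\in[\delta,1]$. Restrict to these points and to one of the four unit squares in $[0,2)^2$, and pigeonhole the masses of the $\delta$-squares. This gives a $(\delta,2s,O(\log^2(1/\delta)))$-set of squares, each meeting a translate of $P$.

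The translated heavy tubes are covered by $O(qt)$ tubes with the same slopes. If $\eta$ is small, the Ren–Wang theorem with $\varepsilon/2$ gives $qt\gtrsim\delta^{-s-\sigma/2+\varepsilon/2}M_1$. Therefore
$$t\gtrsim\delta^{-s-\sigma/2+\varepsilon/2+2\eta}M\|\mu\|.$$
But $\sum_T\mu_H(T)\le5M\|\mu\|$, so $t\le5\delta^{-s-\sigma/2+\varepsilon}M\|\mu\|$. This is a contradiction if $\eta<\varepsilon/4$. ∎

For the rest of this section, $\mu$ is admissible and
$$Z=\delta^{2s}\|\mu\|.$$
Each of the next three propositions bounds a sum over $\delta$-tubes of a product of three factors, each $\lesssim\mu(T)\lesssim1$. Since $\sum_T\mu(T)\lesssim\delta^{-1}\|\mu\|$, the tubes with a factor below $\delta^3$ contribute $O(Z)$. It therefore suffices to treat a family $\mathcal T$ on which each factor is constant up to a factor of two. We write $t=\#\mathcal T$, and $G_p$ for the set of slopes of tubes of $\mathcal T$ containing $p$.

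The first proposition is a version for measures of incidence estimates of Demeter–Wang [DW] and Demeter–O'Regan [DO]. The rectangular non-concentration condition and the multiscale use of [RW] come from that work. We prove the form we need.

**Proposition 5.** *Suppose that $\#(E_p\cap I)\le K(|I|/\delta)^\tau$ for every $p$ and every dyadic $I\subset[0,1)$ with $|I|\ge\delta$. Then $\sum_T\mu_E(T)^3\lessapprox KZ$.*

*Proof.* Let $\mu_E(T)\sim r$ on $\mathcal T$. Fix an integer $J$ and put $\varepsilon=1/J$. We may assume that $\delta=2^{-d}$ is small in terms of $J$.

*Uniformization.* Let $\Lambda\subset[0,d]$ consist of $d$ and the multiples of $\lceil\sqrt d\rceil$. Call a subset of $S_\delta$ uniform if, for each $l\in\Lambda$, all dyadic intervals of length $2^{-l}$ that meet it contain the same number of its points, this number being a power of two.

Pigeonholing from fine levels to coarse ones, every set has a uniform subset of proportion $2^{-O(\sqrt d\log d)}$. There are $2^{O(\sqrt d\log d)}$ possible lists of these numbers. Hence there are a set $P$ and uniform sets $H_p\subset E_p\cap G_p$, $p\in P$, all with the same list and the same cardinality $M$, such that
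$$M\mu(P)\gtrapprox rt.\tag{2}$$
Let $2^{D(l)}$ be the number of dyadic intervals of length $2^{-l}$ that meet $H_p$.

*Choice of scales.* For $0\le j\le J$, put $\sigma_j=j\tau/J$ and let $l_j$ be the smallest minimizer of $D(l)-\sigma_jl$ on $\Lambda$. Put $l_{J+1}=d$. Then $0=l_0\le l_1\le\dots\le l_{J+1}$, and for $j\le J$,
$$D(l)-D(l_j)\ge\sigma_j(l-l_j)\qquad(l\in\Lambda).\tag{3}$$
For $j<J$, minimality of $l_{j+1}$ gives $D(l_{j+1})-D(l_j)\le\sigma_{j+1}(l_{j+1}-l_j)$. The hypothesis on $E_p$ gives $D(d)-D(l_J)\le\tau(d-l_J)+\log_2K$. Write $u_j=2^{-l_j}$ and $\delta_j=u_{j+1}/u_j$. Adding these upper bounds yields
$$\prod_{j=0}^J\delta_j^{\sigma_j}\le\delta^{-\varepsilon}K/M.\tag{4}$$

*Induction.* A *$(\theta,u,a)$-box* is a set $\{p\in\Sigma:p_1\in I,\ \pi_\theta p\in I'\}$, where $I,I'$ are dyadic intervals of lengths $a$ and $au$. Set $L_0=1$ and
$$L_{j+1}=6\delta^{-2\varepsilon^2}\delta_j^{\sigma_j/2-\varepsilon}L_j.$$
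For $0\le j\le J+1$ and $\theta\in S_{u_j}$ we construct sets $P^j_\theta\subset\{p\in P:H_p\cap[\theta,\theta+u_j)\ne\emptyset\}$ with two properties:

(i) $\sum_\theta\mu(P^j_\theta)\ge2^{-j}2^{D(l_j)}\mu(P)$.

(ii) $\mu(P^j_\theta\cap\Pi)\le L_j(a^2u_j)^s$ for every $(\theta,u_j,a)$-box $\Pi$ with $\delta/u_j\le a\le1$.

Start with $P^0_0=P$. Suppose stage $j$ is done. For $\theta'\in S_{u_{j+1}}\cap[\theta,\theta+u_j)$, the *candidate set* consists of those $p\in P^j_\theta$ for which $H_p$ meets $[\theta',\theta'+u_{j+1})$. Each $p\in P_\theta^j$ lies in $M'=2^{D(l_{j+1})-D(l_j)}$ of these candidate sets. Note that a $(\theta',u_{j+1},a)$-box meets at most three $(\theta,u_j,a)$-boxes.

If $j=0$, take the candidate sets themselves. Then (ii) follows from admissibility, since $L_1\ge1$. If $\delta_j\ge\delta^{\varepsilon^2}$, do the same. Then (ii) follows from $3L_j\delta_j^{-s}\le L_{j+1}$.

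Otherwise, fix $a\in[\delta/u_{j+1},1]$ and a $(\theta,u_j,a)$-box $\Pi$. Map $\Pi$ onto $[0,1)^2$ by a translate of
$$p\mapsto\big(p_1/a,\ \pi_\theta p/(au_j)\big).$$
Divide the image of $\mu|_{P^j_\theta\cap\Pi}$ by $L_j(a^2u_j)^s$. Dyadic squares of side $\rho\ge\delta_j$ pull back to $(\theta,u_j,a\rho)$-boxes, so by (ii) they have mass at most $\rho^{2s}$.

The slope $\theta'$ becomes $(\theta'-\theta)/u_j$. By (3), the $M'$ slopes attached to a point become a $(\delta_j,\sigma_j,2^{O(\sqrt d)})$-set. Since $\delta_j<\delta^{\varepsilon^2}$, Lemma 4 applies at scale $\delta_j$.

Remove $p$ from the candidate set of $\theta'$ if, for some $a$, its image lies in a heavy tube of the corresponding slope. The proportion of the total candidate mass removed is at most $(d+1)\delta_j^\eta\le\frac12$, which gives (i). The intersection of a $(\theta',u_{j+1},a)$-box with $\Pi$ maps into one $\delta_j$-tube. So the mass remaining in that box is at most
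$$3L_j(a^2u_j)^s\delta_j^{s+\sigma_j/2-\varepsilon}\le L_{j+1}(a^2u_{j+1})^s,$$
which gives (ii).

*Conclusion.* By (4), $L_{J+1}\lesssim_\varepsilon\delta^{-6\varepsilon}(K/M)^{1/2}$. The set $P^{J+1}_\theta$ is covered by the tubes of $\mathcal T$ with slope $\theta$, and each of these is covered by five $(\theta,\delta,1)$-boxes. Hence
$$M\mu(P)\lesssim_\varepsilon t\,\delta^{s-6\varepsilon}(K/M)^{1/2}.$$
By (2), $r^2M\lessapprox\delta^{2s-12\varepsilon}K$. Using (2) again, $tr^3\lessapprox r^2M\|\mu\|\lessapprox\delta^{-12\varepsilon}KZ$. Since $J$ was arbitrary, this proves the proposition. ∎

The next two propositions remove the restriction on slopes. For $s\le\frac12$ we use separation in space, and for $s>\frac12$ we use cancellation.

**Proposition 6.** *Let $s\le\frac12$. Let $\mu_1,\mu_2$ be the restrictions of $\mu$ to two vertical strips at distance at least $1/8$. Then $\sum_T\mu_1(T)\mu_2(T)^2\lessapprox Z$.*

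*Proof.* Let $W\ge1$ be the least number such that, for every $u\in[\delta,1]$, both sums $\sum_U\mu_1(U)\mu_2(U)^2$ and $\sum_U\mu_1(U)^2\mu_2(U)$ over $u$-tubes are at most $Wu^{2s}\|\mu\|$. Let $\mu_i(T)\sim r_i$ on $\mathcal T$. We will show that
$$tr_1r_2^2\lessapprox W^{1/2}Z.\tag{5}$$
The same argument applies at each coarser scale and with the indices exchanged. It follows that $W\lessapprox W^{1/2}$, and so $W\lessapprox1$.

Let $K>0$. Call a dyadic interval $I\subset[0,1)$ with $|I|\ge\delta$ *crowded for $p$* if $\#(G_p\cap I)>K(|I|/\delta)^{2s}$. Let $E_p$ consist of the slopes in $G_p$ that lie in no crowded interval. These sets satisfy the hypothesis of Proposition 5, so Hölder's inequality gives
$$\sum_{T\in\mathcal T}\mu_1(T)(\mu_2)_E(T)\lessapprox r_1t^{2/3}(KZ)^{1/3}.$$

Let $F^u_p\subset S_u$ be the set of left endpoints of crowded intervals of length $u$. Then
$$\int\#F^u_p\,d\mu_2\lesssim tr_2K^{-1}(\delta/u)^{2s}.$$
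Suppose $q,p\in T\in\mathcal T$ and $\theta_T\notin E_p$. Then $\theta_T\in[\theta,\theta+u)$ for some $u$ and some $\theta\in F^u_p$. The points $q,p$ lie in a common $u$-tube of slope $\theta$: either $u=\delta$, or $|\pi_\theta(p-q)|\le u+4\delta\le3u$.

By separation, a pair of points from the two strips lies in $O(1)$ $\delta$-tubes. So the remaining part of $\sum_{\mathcal T}\mu_1(T)\mu_2(T)$ is at most a constant times
$$\sum_u\sum_U\mu_1(U)(\mu_2)_{F^u}(U)\le\sum_u\Big(\sum_U(\mu_2)_{F^u}(U)\Big)^{1/2}\Big(\sum_U\mu_1(U)^2\mu_2(U)\Big)^{1/2}.$$
Inserting the bounds above and the definition of $W$, we get
$$tr_1r_2\lessapprox r_1t^{2/3}(KZ)^{1/3}+(tr_2WZ/K)^{1/2}.$$
Choose $K=c_\varepsilon\delta^\varepsilon tr_2^3/Z$ with $c_\varepsilon$ small. The first term is then absorbed by the left side, and the second gives (5). ∎

Fix a smooth odd real function $\varphi$, supported in $[-1,1]$ and positive on $(0,1)$. Then $|\hat\varphi|\gtrsim1$ on $[1,2]$. Put $\varphi_T(p)=\varphi((\pi_{\theta_T}p-b_T)/\delta)$.

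**Proposition 7.** *If $s>\frac12$, then $\sum_T|\int\varphi_T\,d\mu|^3\lessapprox Z$.*

*Proof.* We first record the orthogonality behind the high–low method of [GSW]:
$$\Big\|\sum_Tc_T\varphi_T\Big\|_{L^2(\Sigma)}^2\lesssim\delta\sum_T|c_T|^2.\tag{6}$$
To prove it, insert a weight $\chi(p_1)$ with $\chi\in C_c^\infty$ and $\chi\ge1_{[0,1]}$. If $\theta_T-\theta_{T'}=l\delta$ and $b_T-b_{T'}=j\delta$, the weighted inner product of $\varphi_T$ and $\varphi_{T'}$ is $\delta\int\chi(x)\Psi(j+lx)\,dx$, where $\Psi$ is the autocorrelation of $\varphi$.

Since $\int\varphi=0$, the function $\Psi$ is the second derivative of a function in $C_c^\infty$. Two integrations by parts show that the integral is $O((1+|l|)^{-3})$. It vanishes unless $|j|\lesssim1+|l|$. Schur's test gives (6). The same proof works for $\varphi'$ and $\varphi''$.

Now let $|\int\varphi_T\,d\mu|\sim r$ on $\mathcal T$, and choose signs $c_T$ with $tr\lesssim\int\sum_{\mathcal T}c_T\varphi_T\,d\mu$. For each $p$, choose a cover $\mathcal C_p$ of $G_p$ by disjoint dyadic intervals with lengths in $[\delta,1]$ that minimizes
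$$\kappa(p)=\sum_{I\in\mathcal C_p}|I|^\tau.$$
Let $F^u_p$ be the set of left endpoints of its intervals of length $u$. By minimality, $F^u$ satisfies the hypothesis of Proposition 5 at scale $u$ with $K=1$.

Let $E_p$ be a maximal subset of $G_p$ satisfying that hypothesis at scale $\delta$ with $K=1$. Each point of $G_p$ lies in a dyadic interval $I$, $|I|\geq\delta$, with $\#(E_p\cap I)\ge\frac12(|I|/\delta)^\tau$. The maximal such intervals are disjoint and cover $G_p$, so $\kappa(p)\le2\delta^\tau\#E_p$. Proposition 5 and Hölder give
$$\int\kappa\,d\mu\le2\delta^\tau\sum_{T\in\mathcal T}\mu_E(T)\lessapprox\delta^\tau t^{2/3}Z^{1/3}.\tag{7}$$

For a dyadic interval $I$, let $\mathcal T_I$ consist of the tubes of $\mathcal T$ with slope in $I$. Put $f_I=\sum_{\mathcal T_I}c_T\varphi_T$, and let $\mu_I$ be the restriction of $\mu$ to $\{p:I\in\mathcal C_p\}$. Then
$$tr\lesssim\sum_u\sum_{|I|=u}\int|f_I|\,d\mu_I.\tag{8}$$

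Fix $u$ and put $\ell=\delta/u$. For $I=[\theta,\theta+u)$, let $\Pi$ range over the $(\theta,u,\ell)$-boxes. In the coordinates $(x,y)=(p_1,\pi_\theta p)$ these are $\ell\times\delta$ rectangles, and
$$\sup_\Pi|f_I|^2\lesssim\frac1{\ell\delta}\sum_{i,j\in\{0,1\}}\int_\Pi|(\ell\partial_x)^i(\delta\partial_y)^jf_I|^2.$$
Each derivative is a sum as in (6), with $\varphi^{(i+j)}$ in place of $\varphi$ and with coefficients bounded by one. Hence
$$\sum_{I,\Pi}\sup_\Pi|f_I|^2\lesssim t/\ell.$$

By (7),
$$\sum_{I,\Pi}\mu_I(\Pi)\le u^{-\tau}\int\kappa\,d\mu\lessapprox\ell^\tau t^{2/3}Z^{1/3}.$$
Zoom into each dyadic vertical strip of width $\ell$. The boxes become $1\times u$ parallelograms, so Proposition 5 for $F^u$ gives
$$\sum_{I,\Pi}\mu_I(\Pi)^3\lessapprox\ell^{4s}u^{2s}\|\mu\|=\ell^{2s}Z.$$
Since $\tau+2s=2$, Cauchy–Schwarz gives $\sum_{I,\Pi}\mu_I(\Pi)^2\lessapprox\ell t^{1/3}Z^{2/3}$. A second application of Cauchy–Schwarz in (8) yields $tr\lessapprox t^{2/3}Z^{1/3}$. Thus $tr^3\lessapprox Z$. ∎

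## 3. Proof of Theorem 3

The case $s=0$ follows from $N_\nu\le\|\nu\|$. Let $s>0$. Translating $\nu$ does not change $N_\nu$, and dilating it rescales $\lambda$. So we may assume that $\nu$ lives on $[\frac14,\frac34]$, that $\nu(I)\le|I|^s$ for all $I$, and that $R$ is dyadic. Put $\mu=\nu\times\nu$, and let $\rho$ be its image under $(x,x')\mapsto x-x'$. Then $\hat\rho=|\hat\nu|^2$.

If $\mathcal M$ is the operator defining $N_\nu(\lambda)$, then
$$N_\nu(\lambda)^4\le\|\mathcal M^*\mathcal M\|_{HS}^2=\psi(\lambda):=\iint e^{i\lambda zw}\,d\rho(z)\,d\rho(w).$$
It suffices to prove that $\int_R^{2R}\psi^2\lessapprox R^{1-2s}$. Mollifying $\nu$ preserves the Frostman bound and approximates $\psi$ locally uniformly, so we may assume that $\nu$ is smooth. Fourier inversion then gives a second formula,
$$\psi(\lambda)=\frac1{2\pi\lambda}\iint e^{i\xi\eta/\lambda}\hat\rho(\xi)\hat\rho(\eta)\,d\xi\,d\eta.$$

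Define a positive measure $\Omega$ on $\mathbb R^2$ and a number $h$ by
$$(\Omega,h)=\begin{cases}(\rho\times\rho,\ 1/R)&\text{if }s\le\frac12,\\(|\hat\mu(\zeta)|^2d\zeta,\ R)&\text{if }s>\frac12.\end{cases}$$
For a finite positive measure $\kappa$ on $\mathbb R$, inserting a Fejér kernel gives
$$\int_{|v|\le2/h}|\hat\kappa(v)|^2dv\lesssim h^{-1}(\kappa\times\kappa)\{|z-z'|\le h\}.$$
Apply this to the image of $\Omega$ under $\zeta\mapsto\zeta_1\zeta_2$. Use $v=\lambda$ when $s\le\frac12$, and the second formula with $v=1/\lambda$ when $s>\frac12$. Since $\Omega$ is a product of two equal measures, we may relabel the four variables, and obtain
$$\int_R^{2R}\psi^2\lesssim h^{-1}(\Omega\times\Omega)\{|\det(\zeta,\zeta')|\le h\}.$$

For dyadic $a>0$ and $u\le1$, cut each octant of the shell $\{a\le\max_i|\zeta_i|<2a\}$ into $1/u$ sectors, by dividing the range $[0,1]$ of $\min_i|\zeta_i|/\max_i|\zeta_i|$ equally. Let $\Gamma(a,u)$ be the $\ell^2$ norm of the $\Omega$-masses of these sectors.

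If $\zeta,\zeta'$ lie in the shells $a,b$ and $|\det(\zeta,\zeta')|\le h$, their lines make an angle $O(h/(ab))$. By Cauchy–Schwarz,
$$\int_R^{2R}\psi^2\lesssim h^{-1}\sum_{a,b}\Gamma(a,u_{ab})\Gamma(b,u_{ab}),\qquad u_{ab}=\min\{1,h/(ab)\}.\tag{9}$$
The measure $\Omega$ is invariant under sign changes and under exchanging the coordinates. So it is enough to estimate $\Gamma$ in one octant.

### The case $s\le\frac12$

Only $a\le1$ occurs. We claim that
$$\Gamma(a,u)\lesssim_\varepsilon a^{2s}u^{s-\varepsilon}.\tag{10}$$
Here $\Omega$ is the image of $\mu\times\mu$ under $(p,q)\mapsto p-q$. Work in the octant $0\le\zeta_2\le\zeta_1$, and sort the pairs by the dyadic interval $[x_0,x_0+a/2)$ containing $q_1$.

Zoom into $V=[x_0,x_0+4a)\times\mathbb R$ to get an admissible measure $\tilde\mu$. Let $\mu_1,\mu_2$ be its restrictions to the strips over $[0,\frac18)$ and $[\frac14,1)$. These contain the images of $q$ and $p$ respectively. A pair with slope in $[\theta,\theta+u]$ lies in a common $u$-tube of slope $\theta$. By Cauchy–Schwarz and Proposition 6,
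$$\sum_{\theta\in S_u}\Big(\sum_{\theta_T=\theta}\mu_1(T)\mu_2(T)\Big)^2\le5\|\tilde\mu\|\sum_T\mu_1(T)\mu_2(T)^2\lesssim_\varepsilon u^{2s-2\varepsilon}\|\tilde\mu\|^2.$$
Undoing the zoom, these pairs contribute $O_\varepsilon(a^{2s}u^{s-\varepsilon}\mu(V))$ to the $\ell^2$ norm. The strips $V$ have bounded overlap, which proves (10).

For $\varepsilon<s$, the right side of (9) is now
$$\lesssim R\sum_{a,b\le1}(ab)^{2\varepsilon}R^{-2s+2\varepsilon}\lesssim R^{1-2s+2\varepsilon}.$$

### The case $s>\frac12$

For $0<\varepsilon<s-\frac12$, we claim that
$$\Gamma(a,u)\lesssim_\varepsilon a^{2-2s+\varepsilon}u^{1-s}\min\{1,au\}^{s-1/2}.\tag{11}$$
Given this, the right side of (9) is
$$\lesssim R^{1-2s}\Big(\sum_aa^\varepsilon\min\{1,R/a\}^{s-1/2}\Big)^2\lesssim R^{1-2s+2\varepsilon},$$
as required.

For $a\le1$, (11) follows from the trivial bound $\Gamma(a,u)\lesssim a^2u^{1/2}$. Let $a\ge1$, and work in the octant $\zeta=(-\theta\eta,\eta)$ with $0\le\theta\le1$ and $\eta>0$. For any admissible $\mu'$, let $\Gamma_{\mu'}$ be the corresponding norm for $|\hat\mu'|^2d\zeta$ in this octant. Put $\delta=1/a$ and
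$$X(\theta,b)=\int\varphi\Big(\frac{\pi_\theta p-b}\delta\Big)d\mu'(p),\qquad Q(\theta)=\int_a^{2a}|\hat\mu'(-\theta\eta,\eta)|^2d\eta.$$
Apply Proposition 7 to the shears of $\mu'$ with parameters in $[0,\delta)^2$, and integrate over these parameters. This gives
$$\int_0^1\!\!\int|X|^3\,db\,d\theta\lessapprox\delta^{2+2s}\|\mu'\|.$$
Also $\int|X|\,db\lesssim\delta\|\mu'\|$, and $\delta^2Q(\theta)\lesssim\int|X|^2db$ by Plancherel. Since $(\int|X|^2)^2\le\int|X|\int|X|^3$, we get $\int_0^1Q^2\lessapprox a^{1-2s}\|\mu'\|^2$. Using $d\zeta=\eta\,d\eta\,d\theta$ and Cauchy–Schwarz on each slope interval,
$$\Gamma_{\mu'}(a,u)\lesssim_\varepsilon a^{3/2-s+\varepsilon}u^{1/2}\|\mu'\|.\tag{12}$$
This proves (11) when $au\le1$.

If $au>1$, put $\ell=1/(au)$ and $\mu_z=\mu|_{z+[0,\ell)^2}$. Plancherel in $z$ gives
$$\int|\hat\mu_z(\zeta)|^2dz=c\int|\hat\mu(\zeta+v)|^2\,|\widehat{1_{[0,\ell)^2}}(v)|^2dv\gtrsim\ell^4\int_{B(\zeta,1/\ell)}|\hat\mu|^2.$$
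Each sector $S$ is a trapezoid of size about $a\times\ell^{-1}$, so $|S\cap B(\zeta,1/\ell)|\gtrsim\ell^{-2}$ for $\zeta\in S$. Integrating over $S$,
$$\int_S|\hat\mu|^2\lesssim\ell^{-2}\int\!\!\int_S|\hat\mu_z|^2\,d\zeta\,dz.$$
Let $\tilde\mu_z$ be the zoom of $\mu_z$. By (12),
$$\Gamma_{\mu_z}(a,u)=\ell^{4s-2}\Gamma_{\tilde\mu_z}(1/u,u)\lesssim_\varepsilon\ell^{2s-2}u^{s-1-\varepsilon}\|\mu_z\|.$$
Minkowski's inequality and $\int\|\mu_z\|\,dz=\ell^2\|\mu\|$ now give
$$\Gamma_\mu(a,u)\lesssim_\varepsilon\ell^{2s-2}u^{s-1-\varepsilon}\le a^{2-2s+\varepsilon}u^{1-s}.$$
This proves (11), and with it Theorem 3. ∎

## 4. Proof of Theorem 2

We need one standard bound. If $\mu$ is $\alpha$-Frostman and $\nu$ is $\beta$-Frostman on $\mathbb R^k$, then for $\lambda\ge1$,
$$\int|\widehat{f\mu}(\lambda y)|^2d\nu(y)\lesssim\lambda^{k-\alpha-\beta}\|f\|_{L^2(\mu)}^2.\tag{13}$$
To see this, take $\phi\in C_c^\infty(B(0,1))$ with $|\hat\phi|\ge1$ on the unit neighbourhood of both supports, and put $\phi_\lambda=\lambda^k\phi(\lambda\,\cdot)$. By Cauchy–Schwarz, $H=(f\mu)*\phi_\lambda$ satisfies $\|H\|_2^2\lesssim\lambda^{k-\alpha}\|f\|_{L^2(\mu)}^2$. The same bound for $\nu$, with Plancherel, gives $\|\hat\phi\cdot\widehat{g\nu}(\lambda\,\cdot)\|_2^2\lesssim\lambda^{-\beta}\|g\|^2_{L^2(\nu)}$. By duality, $\int|\hat H(\lambda y)|^2d\nu\lesssim\lambda^{-\beta}\|H\|_2^2$, and (13) follows.

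Absorb any extra linear factors into $A_0$. This does not decrease the sum of the dimensions, so we may assume that $m=4$ in (a) and $m=8$ in (b). Put $p=8/m$.

Choose $s_i$-Frostman probability measures $\nu_i$ on $A_i$, with $\sum_{i=0}^ms_i>n/2$ and $0\le s_i<1$ for $i\ge1$. Let $\nu$ be their product, and put
$$e_0=\frac{n-m}2-s_0,\qquad e=\sum_{i=1}^m\Big(\frac12-s_i\Big).$$
Thus $e+e_0<0$.

Let $F(\lambda,y)=\int e^{i\lambda\Phi(x,y)}d\nu(x)$. The function $e^{i\lambda g}$ has norm one in $L^2(\nu)$, and operator norms multiply under tensor products. Hence
$$\|F(\lambda,\cdot)\|_{L^p(\nu)}\le N_\nu(\lambda)=\prod_{i=0}^mN_{\nu_i}(\lambda).$$
By (13) and the trivial bound, $N_{\nu_0}(\lambda)\lesssim\lambda^{\min\{0,e_0\}}$. Hölder's inequality and Theorem 3 give
$$\int_R^{2R}\!\!\int|F|^p\,d\nu\,d\lambda\lesssim R^{p\min\{0,e_0\}}\prod_{i=1}^m\Big(\int_R^{2R}N_{\nu_i}^8\Big)^{1/m}\lessapprox R^{\frac2m(e+4\min\{0,e_0\})}.$$
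The exponent is at most $\frac2m(e+e_0)<0$. Summing over dyadic $R$ shows that $F(\cdot,y)\in L^p(\mathbb R)$ for $\nu$-almost every $y$.

Now $F(\cdot,y)$ is the characteristic function of a probability measure on $\Phi(A,y)$. That measure has an $L^2$ density if $p=2$, and a continuous density if $p=1$. This proves (a) and (b). ∎

## 5. Proof of Theorem 1

From now on, $\sigma$ is surface measure on $S^{m-1}$ (counting measure if $m=1$). Case (G) of the next estimate is classical [M]. Case (P) extends its range from $\frac{m-1}2$ to $\frac m2$ for product measures.

**Proposition 8.** *Let $\omega$ be a measure on $\mathbb R^m$ satisfying one of the following.*

*(G) $\omega$ is $s$-Frostman with $s\le\frac{m-1}2$.*

*(P) $m\ge8$ and $\omega=\nu_1\times\dots\times\nu_m$, where $\nu_i$ is $s_i$-Frostman, $0\le s_i<1$, and $s=\sum_is_i\le\frac m2$.*

*Then for $R\ge1$,*
$$\int|\widehat{g\sigma}(Ry)|^2d\omega(y)\lessapprox R^{-s}\|g\|_{L^2(\sigma)}^2.\tag{14}$$

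*Proof.* By $TT^*$, we must bound the operator with kernel $\hat\sigma(R(y-y'))$ on $L^2(\omega)$. Split the kernel smoothly into a part with $|y-y'|\lesssim1/R$ and $O(\log 2R)$ parts with cutoffs $\chi(|y-y'|^2/\rho^2)$. Here $\chi\in C_c^\infty(\frac14,4)$ and $1/R\le\rho\lesssim1$.

By Schur's test, the first part has norm $O(R^{-s})$, and the part at scale $\rho$ has norm $O(\rho^s(R\rho)^{-(m-1)/2})$. This settles (G).

In case (P), put $L=R\rho$. The kernel at scale $\rho$ vanishes for $|y-y'|>2\rho$, so it suffices to bound the operator on each cube of side $5\rho$. Restrict $\omega$ to such a cube, dilate by $1/\rho$, and multiply by $\rho^{-s}$. The result $\omega'=\prod_i\nu_i'$ has $s_i$-Frostman factors with uniformly bounded constants and diameters. We must show that the kernel
$$\hat\sigma(L(y-y'))\,\chi(|y-y'|^2)=:K_L(|y-y'|^2)$$
has norm $\lessapprox L^{-s}$ on $L^2(\omega')$.

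By the Bessel asymptotics,
$$K_L(v)=L^{-(m-1)/2}\sum_\pm e^{\pm iL\sqrt v}a_{\pm,L}(v),$$
where the $a_{\pm,L}$ are supported in $[\frac14,4]$ and have uniformly bounded derivatives. Van der Corput's lemma gives $|\hat K_L(\lambda)|\lesssim L^{-m/2}$. Integration by parts gives $|\hat K_L(\lambda)|\lesssim(L+|\lambda|)^{-m-1}$ unless $|\lambda|\sim L$.

As in the circle method, we now write the kernel as a superposition of the kernels $e^{i\lambda|y-y'|^2}$, which factor over the coordinates. Each has norm $\prod_iN_{\nu'_i}(2|\lambda|)$. Since $m\ge8$ and $N_{\nu_i'}\lesssim1$, Hölder's inequality and Theorem 3 bound our operator by a constant times
$$L^{-m}+L^{-m/2}\prod_{i=1}^m\Big(\int_{\lambda\sim L}N_{\nu_i'}^m\Big)^{1/m}\lessapprox L^{-m/2+1-2s/m}.$$
The exponent equals $-s-(\frac m2-s)(1-\frac2m)$, which is at most $-s$. ∎

The last step adds the $k$ free coordinates. Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^m$.

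**Proposition 9.** *Let $\omega$ be $s$-Frostman on $\mathbb R^m$ and satisfy (14). Let $\mu,\nu$ be nonzero compactly supported measures on $\mathbb R^n$. Suppose that $\mu$ is $\alpha$-Frostman and that, for some $b\in\mathbb R$,*
$$\nu(B(y,r))\lesssim r^b\,\omega(B(y'',r))\qquad(y\in\operatorname{supp}\nu,\ 0<r\le1).\tag{15}$$
*If $\alpha+b+s>n$, then $|\Delta_y(\operatorname{supp}\mu)|>0$ for some $y\in\operatorname{supp}\nu$.*

*Proof.* Put $F(\lambda,y)=\int e^{i\lambda|x-y|^2}d\mu(x)$. As in Section 4, it suffices to show that $\iint|F|^2d\nu\,d\lambda<\infty$. We may first replace $\mu$ and $\nu$ by nonzero restrictions.

Suppose both supports lie in a single plane $\mathbb R^k\times\{z\}$. Since $\nu$ is $(b+s)$-Frostman, (13) gives $\int|F|^2d\nu\lesssim\lambda^{k-\alpha-b-s}$. The exponent is less than $-1$, so we are done.

Otherwise, restrict to small balls so that $|x''-y''|\ge2c>0$ for all $x\in\operatorname{supp}\mu$ and $y\in\operatorname{supp}\nu$. Let $Y$ be the $c$-neighbourhood of $\operatorname{supp}\nu$. Let $R$ be large and $\lambda\in[R,2R]$.

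*Step 1: replacing $\nu$ by a product measure.* The function $e^{-i\lambda|y|^2}F(\lambda,y)$ has frequencies $O(R)$ in $y$. Therefore $|F|^2\lesssim|F|^2*w$, where $w(z)=R^n(1+R|z|)^{-n-2}$.

Cover $\operatorname{supp}\nu$ by balls $B_j$ of radius $1/R$ with $1/R$-separated centres in the support. By (15), $\nu(B_j)\lesssim R^{k-b}(\mathcal L^k\times\omega)(2B_j)$, where $\mathcal L^k$ is Lebesgue measure. Since $w$ changes by a bounded factor over distances $O(1/R)$,
$$\nu*w\lesssim R^{k-b}(\mathcal L^k\times\omega)*w\approx R^{k-b}\,\mathcal L^k\times\omega_R,$$
where $\omega_R$ is an average of translates of $\omega$. Estimate (14) is translation invariant, so it holds for $\omega_R$ uniformly. The mass of $\nu*w$ outside $Y$ is $O(R^{-2})$. Hence
$$\int|F|^2d\nu\lesssim R^{k-b}\int_Y|F|^2\,dy'\,d\omega_R(y'')+R^{-2}.\tag{16}$$

*Step 2: localizing $\mu$ in frequency.* Choose $\chi_0\in C_c^\infty(\mathbb R^k)$ and $\chi_1\in C_c^\infty(0,\infty)$ with $\chi_0(x')\chi_1(|x''-y''|)=1$ for $x\in\operatorname{supp}\mu$ and $y\in Y$. For $y\in Y$ we then have $F=\int H\,d\mu$, where
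$$H(x)=\chi_0(x')\chi_1(|x''-y''|)e^{i\lambda|x-y|^2}.$$
Let $C_0$ be a large constant. By integration by parts, $\hat H(\xi)=O_j((R+|\xi|)^{-j})$ for every $j$, outside the region $\{|\xi|\le C_0R,\ |\xi''|\ge R/C_0\}$.

Define $f$ by multiplying $\hat\mu$ by a smooth cutoff equal to one on this region and supported in the analogous region for $2C_0$. Then $f$ does not depend on $\lambda$ or $y$, and
$$F=\int Hf\,dx+O_j(R^{-j}),\qquad\|f\|_2^2\lesssim R^{n-\alpha}.$$
Each slice $f_{x'}=f(x',\cdot)$ has frequencies $|\xi''|\sim R$.

*Step 3: Plancherel.* Put
$$\mathcal A_r(x',y'')=\int f_{x'}(y''+r\theta)\,d\sigma(\theta).$$
Apply Plancherel in $y'$. Then use polar coordinates about $y''$, and apply Plancherel in $\lambda$, whose dual variable is $r^2$. Since $r\sim1$ on the support of $\chi_1$,
$$\int_R^{2R}\!\!\int\Big|\int Hf\,dx\Big|^2dy'\,d\lambda\lesssim R^{-k}\iint_0^\infty|\mathcal A_r(x',y'')|^2r^{m-1}dr\,dx'.$$
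Plancherel for the radial part of $f_{x'}(y''+\cdot)$ is Liu's identity [L]:
$$\int_0^\infty|\mathcal A_r|^2r^{m-1}dr=c_m\int_0^\infty\Big|\int\widehat{f_{x'}}(r\theta)e^{iry''\cdot\theta}d\sigma(\theta)\Big|^2r^{m-1}dr.$$
Only $r\sim R$ contributes on the right. By (14), its integral against $\omega_R$ is $\lessapprox R^{-s}\|f_{x'}\|_2^2$. Combining this with (16),
$$\int_R^{2R}\!\!\int|F|^2d\nu\,d\lambda\lessapprox R^{n-\alpha-b-s}+R^{-1}.$$
This is summable over dyadic $R$. ∎

**Proof of Theorem 1.** Take an $\alpha$-Frostman probability measure $\mu$ on $A$, with $\alpha$ close to $\dim A$.

For (a), Frostman's lemma provides a measure $\omega$ on $C$ as in Proposition 8, with $s$ arbitrarily close to $\gamma$. Here we use that a Frostman exponent can always be lowered. Take a $b$-Frostman measure $\nu_0$ on $B_0$ with $b$ close to $\dim B_0$. Then $\nu=\nu_0\times\omega$ satisfies (15).

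For (b), let $\omega$ be the Ahlfors regular measure on $C$; in case (P), take the product of the regular measures on the $C_i$. It satisfies the hypotheses of Proposition 8 with $s$ arbitrarily close to $\gamma$. Moreover $\omega(B(z,r))\gtrsim r^\gamma$ for $z\in C$ and $r\le1$. Take a $\beta$-Frostman measure $\nu$ on $B$ with $\beta$ close to $\dim B$. It satisfies (15) with $b=\beta-\gamma$.

In both cases the exponents can be chosen so that $\alpha+b+s>n$, and Proposition 9 applies. ∎
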